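\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ST}{\textsc{Steiner Tree}\xspace}
\newcommand{\SF}{\textsc{Steiner Forest}\xspace}
\newcommand{\EPAS}{\ensuremath{\mathsf{EPAS}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\polyn}{\cdot n^{O(1)}}
\DeclareMathOperator{\st}{st}

\title{A Simple Parameterized Approximation Scheme\\ for Steiner Trees with Few Steiner Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the \ST problem parameterized by the number $p$ of Steiner vertices
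in the solution. Dvo\v{r}\'ak, Feldmann, Knop, Masa\v{r}\'ik, Toufar, and
Vesel\'y showed that a $(1+\eps)$-approximation can be computed in time
$2^{O(p^2/\eps^4)}\polyn$. We give a one-page analysis of a Kruskal-like
algorithm that proves this theorem. The light edges of the optimum pay for a
sequence of greedy contractions, and its heavy edges pay for an exact solution
of the remaining instance.

The proof also lowers the runtime to $2^{O(p/\eps^2)}\polyn$, which confirms the
conjecture of these authors that the exponent for \ST can be made linear in $p$.
It covers their generalization to \SF with $c$ components as well, for which we
obtain runtime $2^{O(p/\eps^2+c/\eps)}\polyn$.
\end{abstract}

\section{Introduction}

An instance of \ST consists of an undirected graph $G=(V,E)$ on $n$ vertices,
non-negative edge weights $w$, and a set $R\subseteq V$ of \emph{terminals}. The
other vertices are \emph{Steiner vertices}. We seek a \emph{Steiner tree}, that
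is, a tree in $G$ containing $R$, of minimum total weight.

The problem is $\mathsf{APX}$-hard~\cite{BP}. It is fixed-parameter tractable in
the number of terminals~\cite{DW}, but $\mathsf{W[2]}$-hard in the number $p$ of
Steiner vertices of the optimum~\cite{DF}. Dvo\v{r}\'ak et al.~\cite{DFKMTV}
discovered that approximation and parameterization succeed when used together.
Their main result is an \emph{efficient parameterized approximation scheme}
(\EPAS) for the parameter $p$, with runtime $2^{O(p^2/\eps^4)}\polyn$. They
conjectured that the exponent can be made linear in $p$. We give a much shorter
proof of their result, and it yields the conjectured dependence at no extra cost.

\begin{thm}\label{thm:ST}
Given an instance of \ST, an integer $p\ge1$, and $0<\eps\le1$, one can compute
in time $2^{O(p/\eps^2)}\polyn$ a Steiner tree whose weight is at most $1+\eps$
times that of the cheapest Steiner tree with at most $p$ Steiner vertices.
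\end{thm}

In the more general \SF problem we are given a list of pairs of vertices, and
the terminals are the vertices that occur in the list. A \emph{Steiner forest}
is a forest in $G$ that contains all terminals and connects the two vertices of
each pair. For this problem, the scheme of~\cite{DFKMTV} takes the number $c$ of
connected components as a second parameter and runs in time
$(2c)^{O((p+c)^2/\eps^4)}\polyn$. The generalization requires no new argument,
so we prove it directly.

\begin{thm}\label{thm:SF}
Given an instance of \SF, integers $p\ge0$ and $c\ge1$, and $0<\eps\le1$, one
can compute in time $2^{O(p/\eps^2+c/\eps)}\polyn$ a Steiner forest whose weight
is at most $1+\eps$ times that of the cheapest Steiner forest with at most $p$
Steiner vertices and at most $c$ components.
\end{thm}

Both algorithms are deterministic. As in~\cite{DFKMTV}, the bounds $p$ and $c$
constrain the solution that we compare with, not the output, and nothing is
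promised if no solution meets them. The omitted parameter values are solvable in
polynomial time: for $\eps>1$ a $2$-approximation~\cite{AKR} suffices, and the
cheapest Steiner tree with $p=0$ is a minimum spanning tree of $G[R]$.

\subsection{Used techniques}

We keep the outline of~\cite{DFKMTV}, which is to contract stars greedily until
few terminals remain and then to solve the rest exactly. Their algorithm picks,
in the metric closure, a star with the best ratio of weight to eliminated
terminals. Their analysis updates a reference solution after each contraction by
deleting a set of edges from it, and charges the star to these edges. This
charge can fail. Most of their proof deals with the failures: it shows that they
occur only for small stars, sorts them into geometric classes by ratio, bounds
the size of each class, and compares the resulting sum with a separate lower
bound on the optimum.

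We never ask which edges a star replaces. Instead, we sort the edge weights of
the reference solution once, as $a_1\ge a_2\ge\cdots$, and charge by position in
this list. If $r$ terminals are left, a pigeonhole argument shows that we can
eliminate terminals at a price of about $a_{r-m}$ each, where $m=O(p/\eps)$ in
the case of trees. If we stop at $t$ terminals, the contractions are therefore
paid for by the weights $a_i$ with $i>t-m$. The remaining instance has a
solution made of at most $t+p$ edges of the reference solution, so it is paid
for by the weights $a_i$ with $i\le t+p$. Only $m+p$ weights are used twice, and
they are negligible once $t$ is of order $(m+p)/\eps$.

\subsection{Related work}

The closest work is~\cite{DFKMTV}, which contains the only earlier proof that we
know of. Besides the outline, we take from it the treatment of terminal pairs
under contraction and the observation that many light edges of the reference
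solution must contain a light star. There this observation serves to count the
failed charges of one class, and here it becomes Lemma~\ref{lem:star}. Hu\v{s}ek,
Knop, and Masa\v{r}\'ik~\cite{HKM} evaluate the algorithm of~\cite{DFKMTV}
experimentally. See~\cite{FKLM} for a survey of parameterized approximation.

Greedy star contraction goes back at least to Rayward-Smith~\cite{RS}. For
distances one and two, his heuristic contracts edges between terminals and large
stars~\cite{BP,BKZ}. Karpinski and Zelikovsky~\cite{KZ} combined such
contractions with an exact algorithm to obtain an approximation scheme for dense
unweighted instances. Comparing greedy choices with the sorted weights of an
optimum is the classical way to analyze Kruskal's algorithm and the matroid
greedy algorithm~\cite{Kruskal,Edmonds}. Our contribution is to see that this
comparison survives the presence of $p$ Steiner vertices, up to a shift of the
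index, and that it accounts for the whole algorithm.

\section{Preliminaries}

\subsection{Contractions}

To \emph{contract} a connected subgraph that contains a terminal, we identify
its vertices, delete loops, keep parallel edges, and rename the vertices in the
list of pairs accordingly. Pairs of the form $\{v,v\}$ are allowed and stay in
the list, so the new vertex is always a terminal. Each edge of the contracted
graph is regarded as an edge of the original graph, with the same weight.

Suppose that $H$ arises from $G$ by a sequence of contractions. A Steiner forest
of $H$, together with the contracted edges, connects every pair in $G$. Deleting
edges on cycles turns this union into a Steiner forest of $G$ without increasing
its weight. We call the result the \emph{lift} of the forest.

\subsection{Instances with few terminals}

The only external result in our proof is the theorem of Dreyfus and
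Wagner~\cite{DW}: an optimum Steiner tree for $t$ terminals can be computed in
time $3^t\polyn$. It extends to forests in the standard way.

\begin{lem}\label{lem:exact}
An optimum Steiner forest for $t$ terminals can be computed in time $4^t\polyn$.
\end{lem}

\begin{proof}
For every non-empty $Y\subseteq R$, compute an optimum Steiner tree for $Y$ and
its weight $\st(Y)$, which is $\infty$ if there is no such tree. This takes time
$\sum_Y 3^{|Y|}\polyn\le4^t\polyn$. Call $Y$ \emph{closed} if every pair lies
inside $Y$ or is disjoint from it. The components of a Steiner forest partition
$R$ into closed sets. Conversely, trees for the parts of such a partition
together connect all pairs. Hence the optimum is $f(R)$, where $f(\emptyset)=0$
and $f(X)$ is the minimum of $\st(Y)+f(X\setminus Y)$ over the non-empty closed
sets $Y\subseteq X$. This recurrence has at most $3^t$ terms in total.
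\end{proof}

\section{The weighted Steiner forest and Steiner tree problems}

In this section we reduce the number of terminals to $O(p/\eps^2+c/\eps)$ in
polynomial time, at the loss of a factor $1+\eps$. Both theorems then follow
from Lemma~\ref{lem:exact}.

\subsection{Algorithm description}

We set
\[
k:=\lceil 3/\eps\rceil,\qquad m:=(k+1)p+c,\qquad \tau:=k(m+p+1).
\]

\begin{dfn}
An \emph{admissible star} is either a single edge between two terminals, or a
star whose center is a Steiner vertex and whose leaves are exactly $k+1$
distinct terminals. Its \emph{bottleneck} is the weight of its heaviest edge.
\end{dfn}

Contracting an admissible star lowers the number of terminals by $j=1$ or $j=k$,
respectively. In both cases the star has at most $(1+1/k)j$ edges.

\begin{algorithm}[ht]
\DontPrintSemicolon
$H\gets G$\;
\While{$H$ has more than $\tau$ terminals}{
  contract an admissible star of $H$ with the smallest bottleneck\;
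}
\Return the lift of an optimum Steiner forest of $H$\;
\caption{An approximation scheme for \SF.}\label{alg:main}
\end{algorithm}

To find the star, it suffices to inspect the edges between terminals and, for
each Steiner vertex, the star to its $k+1$ nearest terminal neighbors if it has
that many. So the loop of Algorithm~\ref{alg:main} runs in time $n^{O(1)}$.
Lemma~\ref{lem:star} below shows that an admissible star exists in every
iteration, provided that some solution meets the bounds $p$ and $c$. If no star
is found, we may therefore give up.

\subsection{Analysis}

Let $F^*$ be the cheapest Steiner forest of $G$ with at most $p$ Steiner
vertices and at most $c$ components. Let $a_1\ge a_2\ge\cdots$ be its edge
weights, followed by zeros, so that $w(F^*)=\sum_{i\ge1}a_i$.

\begin{obs}\label{obs:forest}
Whenever $H$ has $r$ terminals, it has a Steiner forest $F$ with at most $p$
Steiner vertices such that $E(F)\subseteq E(F^*)$ and $r-c\le|E(F)|\le r+p$.
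\end{obs}

\begin{proof}
The image of $F^*$ in $H$ contains all $r$ terminals, connects every pair, and
has at most $c$ components. It has at most $p$ Steiner vertices, because
contractions create only terminals. Take a spanning tree of each of its
components.
\end{proof}

The lower bound on $|E(F)|$ guarantees a light star.

\begin{lem}\label{lem:star}
Whenever $H$ has $r>m$ terminals, it has an admissible star with bottleneck at
most $a_{r-m}$.
\end{lem}

\begin{proof}
Take $F$ from Observation~\ref{obs:forest}, and call an edge of $F$ \emph{light}
if its weight is at most $a_{r-m}$. Fewer than $r-m$ edges of $F^*$ are heavier
than $a_{r-m}$, so there are more than $(r-c)-(r-m)=(k+1)p$ light edges. Since
$F$ is a forest, at most $p$ of them join two Steiner vertices. If some light
edge joins two terminals, we are done. Otherwise more than $kp$ light edges join
a Steiner vertex to a terminal. Then one of the at most $p$ Steiner vertices of
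$F$ has $k+1$ such edges, and these form the required star.
\end{proof}

The upper bound on $|E(F)|$ controls the cost of the final instance. It remains
to add up the two contributions.

\begin{lem}\label{lem:main}
Let $H$ be the instance at the end of the loop, and let $\beta\ge1$. The lift of
any $\beta$-approximate Steiner forest of $H$ has weight at most
$(1+\eps)\beta\cdot w(F^*)$.
\end{lem}

\begin{proof}
If nothing was contracted, then $H=G$ and the claim is clear. Otherwise let $t$
be the number of terminals of $H$. The last contraction started with more than
$\tau$ terminals, so $t>\tau-k=k(m+p)\ge m$.

Consider a contraction that lowers the number of terminals from $r$ to $r-j$. By
Lemma~\ref{lem:star}, the contracted star has weight at most
\[
\Bigl(1+\frac1k\Bigr)\,j\,a_{r-m}\;\le\;\Bigl(1+\frac1k\Bigr)\sum_{i=r-j-m+1}^{r-m}a_i .
\]
The index ranges of different contractions are disjoint, and all of them lie
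above $t-m$. Thus the stars have total weight at most $(1+1/k)\sum_{i>t-m}a_i$.

By Observation~\ref{obs:forest}, $H$ has a Steiner forest made of at most $t+p$
edges of $F^*$, so its optimum is at most $\sum_{i\le t+p}a_i$. Hence the lift
has weight at most
\[
\Bigl(1+\frac1k\Bigr)\sum_{i>t-m}a_i+\beta\sum_{i\le t+p}a_i
\;\le\;\Bigl(1+\frac1k\Bigr)\beta\,\Bigl(w(F^*)+\sum_{i=t-m+1}^{t+p}a_i\Bigr).
\]
The last sum consists of the $m+p$ smallest of the numbers $a_1,\dots,a_{t+p}$,
so it is at most $\frac{m+p}{t+p}\,w(F^*)\le w(F^*)/k$. The claim follows, as
$(1+1/k)^2\le1+3/k\le1+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SF}]
By Lemma~\ref{lem:main} with $\beta=1$, the output of Algorithm~\ref{alg:main}
has weight at most $(1+\eps)\,w(F^*)$. By Lemma~\ref{lem:exact}, the runtime is
$4^\tau\polyn$, where $\tau=k\bigl((k+2)p+c+1\bigr)=O(p/\eps^2+c/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ST}]
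Pair one fixed terminal with every terminal, and apply Theorem~\ref{thm:SF} with
$c=1$. The Steiner forests with one component are exactly the Steiner trees, and
the component of the output that contains the terminals is a Steiner tree.
\end{proof}

\section{Conclusions and open problems}

The loop of Algorithm~\ref{alg:main} takes polynomial time, and
Lemma~\ref{lem:main} holds for every $\beta$. The loop can therefore also
replace the first stage of the approximate kernelization scheme
of~\cite{DFKMTV}. It passes $O(p/\eps^2+c/\eps)$ terminals, rather than
$O((p+c)^2/\eps^4)$, to the second stage, which is based on the kernel of
Lokshtanov et al.~\cite{LPRS} and stays unchanged. We have not treated the
separate results of~\cite{DFKMTV} on directed graphs.

Two questions remain:
\begin{itemize}
\item We lose one factor $1/\eps$ to the size of the stars and another to the
weights that are charged twice. Can \ST be reduced in polynomial time to
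$O(p/\eps)$ terminals, at the loss of a factor $1+\eps$?
\item Does \ST have a $(1+\eps)$-approximate kernel of size
$g(\eps)\cdot p^{O(1)}$ for some function $g$? This was asked in~\cite{DFKMTV}.
By Lemma~\ref{lem:main}, as by the reduction given there, it would suffice to
find such a kernel for the parameter $|R|$.
\end{itemize}

\end{document}
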